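\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal K}
\newcommand{\Hc}{\mathsf H}
\newcommand{\Ht}{\widetilde{\mathsf H}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Tunneling rate of the forced pendulum at fixed photon energy:
a line-shape formula valid at any drive strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the splitting of the main tunneling doublet of the forced pendulum
in the semiclassical limit taken at fixed photon energy and at fixed,
arbitrarily large, drive amplitude. The result is a closed formula, with a
proved remainder, which contains all the multiphoton resonances below the
separatrix. It gives the flanks of the peaks, the plateau between them and the
changes of sign of the splitting. When only one photon fits below the barrier
we also resolve the top of the peaks. The tallest of these is the cube root of
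the instanton factor, and it exceeds exponentially every one-photon peak due to
states at or above the separatrix.
\end{abstract}
\maketitle

A periodic force can change the rate of tunneling between two stable islands
by orders of magnitude, and it makes this rate a very irregular function of
the parameters~\cite{lb,btu}. Bonci, Farusi, Grigolini and
Roncaglia~\cite{bfgr} showed, on the forced pendulum, that regular states are
enough to produce the effect. They associated the peaks of the rate with
non-linear resonances and predicted their positions. The heights of the peaks,
the rate between them, and the dominance of the peaks that come from below the
separatrix were numerical findings.

The subject has since grown into the theory of resonance-assisted
tunneling~\cite{bsu,lbks,smu}, in which each resonance is replaced by an
integrable normal form and the couplings are summed perturbatively. For
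integrable models there is a complex-path formula with resonant sine
denominators~\cite{lms}. In non-integrable systems these prescriptions have no
error estimate, and the origin of the plateaus between the peaks is still
debated~\cite{hsi,shudo}. The action of a fast drive on tunneling was studied
with complex trajectories in Ref.~\cite{im}. Closest to our subject is the work
of Peano, Marthaler and Dykman~\cite{pmd}, who found sharp peaks in a
parametric oscillator by treating its fast terms as a weak perturbation. The
two-level picture of a peak used below, and the balance of exponents behind the
fraction $1/3$, should be credited to them.

In this letter we obtain the splitting itself, prefactor and remainder
included, for the Hamiltonian of Ref.~\cite{bfgr}. The drive is not assumed to
be weak and no integrable approximation is made. We let $\hbar\to0$ with
$\hbar\Omega$ fixed. This is the scaling suggested by the computations of
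Ref.~\cite{bfgr}, where one photon carries an energy comparable with the depth
of the well.

The Hamiltonian is
$p^2/2+v_1\cos2q+v_2\cos(2q-\Omega t)$, with $q$ taken modulo $2\pi$. We set
\begin{equation}
x=2q-\pi,\quad \phi=\Omega t,\quad h=2\hbar/\sqrt{v_1},\quad
\eps=v_2/v_1,\quad W=\hbar\Omega/v_1 .
\end{equation}
In units of $v_1$, and up to a constant, the quasi-energy operator is
\begin{equation}
\K=H_0+WM-\eps\cos(x-\phi),\qquad
H_0=-\tfrac12h^2\partial_x^2+1-\cos x,\qquad M=-i\partial_\phi .
\end{equation}
It has two sectors, $\psi(x+2\pi)=\pm\psi(x)$. Norms refer to the cell
$|x|\le\pi$ and to the mean over $\phi$. The eigenspace $M=m$ is called
channel $m$.

Below the barrier top $E=2$, let $I(E)=\frac1{2\pi}\oint p\,dx$ and
$\omega=1/I'$, and let $\sigma(E)=\int|p|\,dx$ be the action across one
barrier. It decreases from $\sigma(0)=8$ to $\sigma(2)=0$. The doublets
$\varphi_n^\pm$ of $H_0$ have energies $E_n$ and splittings~\cite{ll,dlmf}
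\begin{equation}
\Delta_0\simeq16\sqrt{h/\pi}\,e^{-8/h},\qquad
\Delta_n\simeq(2h\omega/\pi)\,e^{-\sigma(E_n)/h},
\end{equation}
the latter for $E_n$ away from $0$ and $2$. We define
\begin{equation}
\gamma=\frac{2\pi\eps W}{h^2}=\frac{\pi v_2\Omega}{2\hbar v_1},\qquad
\Theta_l=\pi\Big[\frac{I(E_0+lW)}h-\frac12\Big],\qquad
D_k={\rm dist}(E_0+kW,\,{\rm spec}\,H_0),
\end{equation}
together with $K=\lfloor2/W\rfloor$ and $U=\exp[-i(\eps/W)\sin(x-\phi)]$.
Starting from $a_0=1$, the amplitudes $a_1,\dots,a_K$ are given by
\begin{equation}
(e^{-2i\Theta_l}-1)\,a_l=\sum_{k<l}\frac{(2i\gamma)^{l-k}}{(l-k)!}\,a_k .
\label{rec}
\end{equation}
They satisfy $a_l=O(\Gamma_l)$, where
$\Gamma_l=\prod_{k=1}^l\gamma/|\sin\Theta_k|$ and $\Gamma_0=1$. We put
$\Gamma=\max_{l\le K}\Gamma_l$.

There are three results. In each of them $h$ is small, and $k_0$ is an integer
that does not depend on $h$.

\medskip\noindent{\bf (A)} {\it Let $0\le\eps\le\eps_0$, with $\eps_0$
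arbitrary, and let $W$ lie in a compact subset of $(0,\infty)$ containing none
of the points $2/k$. Suppose that $D_k\ge h^{7/4}$ for $1\le k\le k_0$. Then
there are unit vectors $\psi_\pm=U\varphi_0^\pm+O(h^{1/4})$ and real numbers
$E_\pm$ such that $\|(\K-E_\pm)\psi_\pm\|=O(e^{-10/h})$ and, uniformly,}
\begin{equation}
E_--E_+=\Delta_0\Big[\sum_{l=0}^K|a_l|^2\cos\Theta_l+O(h^{1/5}\Gamma^2)\Big].
\label{main}
\end{equation}

The pair $\psi_\pm$ is our definition of the main doublet. It fixes $E_\pm$ to
within $O(e^{-10/h})$, which is far below $\Delta_0$. The condition on the
$D_k$ removes a set of $W$ of measure $O(h^{3/4})$. For $1<W<2$ the sum in
(\ref{main}) is, within the stated error,
\begin{equation}
1+\gamma^2\,\frac{\cos\Theta_1}{\sin^2\Theta_1}\,.
\label{one}
\end{equation}
For $2/3<W<1$ one adds $\gamma^4\cot^2\Theta_1\cos\Theta_2/\sin^2\Theta_2$.
The next result resolves the poles of (\ref{one}).

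\medskip\noindent{\bf (B)} {\it Fix $\eps>0$ and let $W$ lie in a compact
subset of $(1,2)$. Suppose that $|E_0+W-E_n|\le h^{7/4}$ and that}
\begin{equation}
D_k\ge h^{3/2},\qquad 2\le k\le k_0 .
\label{single}
\end{equation}
{\it Then each sector contains an orthonormal pair, equal up to phases to
$U\varphi_0^\pm+O(h^{1/4})$ and $U\varphi_n^\pm e^{-i\phi}+O(h^{1/4})$, on
which $\K$ acts, with an error $O(e^{-10/h})$, as}
\begin{equation}
{\rm const}+\begin{pmatrix}0&V\\V&-\delta\end{pmatrix}
\mp\frac12\begin{pmatrix}\tau_0&\bar\tau\\\tau&\tau_1\end{pmatrix}.
\label{two}
\end{equation}
{\it Here $\delta=E_0+W-E_n+O(h^2)$, $\tau_0=O(h^{-5}\Delta_0)$,
$|\tau|^2=O(h^{-5}\Delta_0\Delta_n)$ and, with relative error $O(h^{1/5})$,}
\begin{equation}
\tau_1=(-1)^n\Delta_n,\qquad
V=\frac{2\eps W\omega(W)}h\sqrt{\frac{\Delta_0}{\Delta_n}}\,.
\label{V}
\end{equation}

At the top of a peak four levels take part, and the rate is best measured by a
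time. Start from the packet $(\pi h)^{-1/4}e^{-x^2/2h}$, and let $T$ be the
first time, in units of $\hbar/v_1$, at which the other cell has probability
$1/2$.

\medskip\noindent{\bf (C)} {\it Fix $\eps>0$ and $1<W_1<W_2<2$. The infimum
$T_{\min}$ of $T$ over those $W\in[W_1,W_2]$ that obey (\ref{single})
satisfies}
\begin{equation}
\lim_{h\to0}h\ln T_{\min}=\min_{W_1\le W\le W_2}
\max\{\sigma(W),\,4-\sigma(W)/2\}.
\label{third}
\end{equation}
{\it Moreover, for every $c>0$ there is $\eta>0$ such that
$T\ge e^{(4-c)/h}$ for all $W$ in any compact subset of $[2-\eta,\infty)$,
with no values excluded.}
\medskip

A finite order in $\eps$ cannot establish these statements, because $\gamma$
diverges. We move instead to a complex contour on which the exponentially small
amplitudes have polynomial size. There absorption and emission take place at
two different points, and their interference can be bounded. The proof of (A)
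and (B) has seven steps.

A quantity is called {\it tempered} if it is $O(h^{-C})$ for some $C$, and
{\it negligible} if it is $O(h^C)$ for every $C$. All cutoffs are smooth. The
number $\eta>0$ is fixed, and small compared with $W/(K+1)$ and with the
distance of $2$ from the multiples of $W$. We use three standard facts about
semiclassical operators on a circle~\cite{zw,cdv}. (i) The composition and
functional calculi hold for symbols varying on scales not smaller than
$h^{1/4}$. (ii) On polynomials of degree $O(1/h)$, an operator whose symbol has
bounded derivatives has a kernel
$O(h^{-1}(1+|\vartheta-\vartheta'|/h)^{-C})$ for every $C$. (iii) Where the
level sets of the symbol are single regular curves, the eigenfunctions have the
WKB form and the Bohr--Sommerfeld rule holds with error $O(h^2)$.

The first step isolates the doublet from the rest of the spectrum. We have
\begin{equation}
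U^{-1}\K U=H_0+WM+B_1+B_2,\qquad B_1=[H_0,\ln U],\qquad
B_2=\tfrac12(h\eps/W)^2\cos^2(x-\phi).
\end{equation}
For $X=e^{ix}$, two commutations give
\begin{equation}
\frac{[H_0,[H_0,X^j]]}{h^2j^2}-\{H_0,X^j\}+\Big(2+\frac{h^2j^2}4\Big)X^j
=\Big(1+\frac1{2j}\Big)X^{j+1}+\Big(1-\frac1{2j}\Big)X^{j-1}.
\end{equation}
Let $x_j\le1$ be the norm of the block of $X^j$ between the spectral windows
$[E,E+h)$ and $[E',E'+h)$ of $H_0$, with $|E-E'|\ge10h$. Then $x_0=0$. For
$j\le c|E-E'|/(h\sqrt{1+E+E'})$, with $c$ small, the block of the left side
has norm at least $4x_j$. By induction $x_{j+1}\ge2x_j$ in this range, so that
\begin{equation}
x_1,\,x_2\le C\exp\big(-2c'|\sqrt{1+E}-\sqrt{1+E'}|/h\big).
\end{equation}

Now restrict the operator to $H_0\le E_c$. Then $B_1=O(h)$ and $B_2=O(h^2)$,
both in the ordinary norm and in the norm with weight
$\exp(c'\sqrt{1+H_0}/h)$; this use of weights follows Ref.~\cite{ct}. Since
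$B_1$ changes $m$ by one, it is exponentially small between states with
$|H_0+WM|\le W/4$. Eliminating all other states therefore leaves a
perturbation $O(h^2)$.

Call {\it resonant} the state $\varphi_0$ in case (A), and the states
$\varphi_0$, $\varphi_ne^{-i\phi}$ in case (B). With $k_0>(E_c+1)/W$, the
hypotheses separate them from all other levels by a gap of order $h^{7/4}$ or
$h^{3/2}$, respectively. The perturbed levels move by $O(h^2)$, and their
eigenvectors stay within $O(h^{1/4})$ of the resonant span in both norms. If
$E_c$ is a large constant, the weighted bound makes their coupling to
$H_0>E_c$ smaller than $e^{-10/h}$. Let $\Pi$ be the projector on these
eigenvectors, transformed back by $U$. Then $[\K,\Pi]=O(e^{-10/h})$.

The second step introduces the contour. Put
\begin{equation}
z=\tan(x/4),\qquad N=z\partial_z,\qquad
(\Phi w)(x)=e^{(4/h)\cos(x/2)}(1+z^2)^{1/2}\,w(z).
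\end{equation}
Since $\partial_x=\frac14(1+z^2)\partial_z$, differentiation gives
$H_0\Phi=\Phi\Hc$, where
\begin{equation}
\Hc=h(N+\tfrac12)-\tfrac12\Lambda^2,\qquad
\Lambda=h\partial_x+\tfrac14hz=\tfrac14h(z^{-1}N+Nz).
\end{equation}
This operator is symmetric on the circle $z=e^{i\vartheta}$, with measure
$d\vartheta/2\pi$. Its Weyl symbol is $J-\frac18J^2\cos^2\vartheta+O(h^2)$,
where $J$ stands for $h(N+\frac12)$ and will be called the frequency. The
barrier tops are at $z=\pm1$. The function
\begin{equation}
X=\Big(\frac{1+iz}{1-iz}\Big)^2=1+4\sum_{n\ge1}n\,(iz)^n
\end{equation}
has a double pole at $-i$ and a double zero at $i$. We write
$d_\pm=h+|1\mp iz|$ for the distances to these two points. By (ii), operators
with smooth symbols are bounded in norms weighted by powers of $d_\pm$.

On polynomials of degree at most $5/h$ define
$\Ht=2+\tilde\kappa(\Hc-2)\tilde\kappa$, where $\tilde\kappa(J)$ falls from
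$1$ to $0$ between $4+3\eta$ and $4+4\eta$. (For the calculus, continue it to
$J<0$ by $\Hc$, flattened to a negative constant.) Its symbol is at least
$2-2\eta^2$ for $J\ge4$, and at most $2$ at $z=\pm1$. For $E\le2-\eta$ the
level set is the single curve $J_E=2E/(1+c_E)$, with
$c_E(\vartheta)=(1-\frac12E\cos^2\vartheta)^{1/2}$. The corresponding WKB wave
is
\begin{equation}
y_E=c_E^{-1/2}\exp\Big[i\int_{-\pi/2}^\vartheta
\Big(\frac{J_E}h-\frac12\Big)d\vartheta'\Big],\qquad (\Hc-E)y_E=O(h^2).
\end{equation}
The mean of $J_E$ equals $I(E)$, since both vanish at $E=0$ and their
derivatives are the same elliptic integral. So the phase of $y_{E_0+lW}$ grows
by $\Theta_l$ on each half-turn. By (iii), the eigenvalues of $\Ht$ below
$2-\eta$ are $E_j+O(h^2)$, and its normalized eigenvectors are
$e_j=\sqrt\omega\,y_{E_j}+O(h)$, uniformly in $\vartheta$.

The third step removes the low frequencies of the drive. It is an averaging
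carried up to the complex singularity, as in the theory of separatrix
splitting~\cite{gel}. Let $X_1$ be $X$ with its frequencies cut off smoothly
between $5$ and $6$. Summation by parts shows that $(1-iz)^l(X-X_1)$, for
$l\ge2$, is a polynomial of size $O(h^{l-2})$ with frequencies above $5$. Hence
$X_1$ and all its $x$-derivatives are $O(d_-^2/d_+^2)$. Let $W'=\min(W,2)$,
and let $\chi_0(J)$ fall from $1$ to $0$ between $W'-3\eta$ and $W'-2\eta$.
Among series in $e^{-ik\phi}$, $k\ge1$, we solve
\begin{equation}
f_+=\tfrac12{\cal R}\,(\eps X_1e^{-i\phi}+g_+^2),\qquad
g_+=h\partial_xf_+,\qquad {\cal R}=\chi_0\,(hN+WM)^{-1}.
\label{gauge}
\end{equation}
The multipliers ${\cal R}$ are smooth, uniformly in $k$.

Work first on the circle $|z|=e^{-\theta h}$, with $\theta$ a large constant.
Use the norm $\sum_k\sup(d_+^2|g_k|/h)$, where $g_k$ are the harmonics of $g$.
The operator $h\partial_x{\cal R}$ gains a factor $d_+d_-$, and
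$h/d_+\le2/\theta$. Therefore
$\|h\partial_x{\cal R}(gg')\|\le(C/\theta)\|g\|\,\|g'\|$, with $C$ independent
of $\theta$. The commutator $[\partial_x,{\cal R}]$ is a sum of multipliers of
the same kind times $z^{\pm1}$, so the term linear in $\eps$ is
$O(\eps hd_-^2/d_+^2)$. Thus (\ref{gauge}) is a contraction for $g_+$ if
$\theta\gg\eps_0$.

The quadratic term is $O(h^2d_-/d_+^3)$, which is again $O(hd_-^2/d_+^2)$. If
we apply $\partial_x^l$ to the equation, the term containing $\partial_x^lg_+$
has the same small coefficient and can be absorbed. Define $f_-$ and $g_-$ in
the same way from $X_1(-z)e^{i\phi}$. By induction on $l$,
\begin{equation}
\partial_x^lg_\pm=O(\eps h\,d_\mp^2/d_\pm^2)\qquad\hbox{for every }l,
\label{g}
\end{equation}
summed over the harmonics. By (ii) this holds on the unit circle too, with
constants depending on $\theta$. From (\ref{gauge}), (\ref{g}) and the maximum
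principle, $f=f_++f_-$ equals $\ln U+O(h)$ in the closed disc away from
$\pm i$.

Apart from the terms with $X-X_1$, the operator
$e^{-f}\Phi^{-1}\K\Phi e^f$ is exactly $\Hc+WM+P$, where
\begin{gather}
P=Q_++Q_-+r_++r_--g_+g_-,\qquad
Q_\pm=-\tfrac12(\Lambda g_\pm+g_\pm\Lambda),\nonumber\\
r_\pm=-\tfrac12(1-\chi_0)\big(\eps X_1(\pm z)e^{\mp i\phi}+g_\pm^2\big).
\end{gather}
Terms labelled $+$ lower $m$ and terms labelled $-$ raise it. Their sizes are
\begin{equation}
Q_\pm=O(h\,d_\mp^3/d_\pm),\qquad r_\pm=O(d_\mp^2/d_\pm^2),\qquad
g_+g_-=O(h^2),
\label{sizes}
\end{equation}
where the bound on $Q_\pm$ refers to the coefficients of $h\partial_z$ and
of $1$.

The fourth step solves the problem on the circle. Let $\kappa(J)$ fall from $1$
to $0$ between $4+\eta$ and $4+2\eta$, and $\chi(E)$ between $2+\eta$ and
$2+2\eta$. On the spectral subspace $\Ht\le2+2\eta$, with all channels
included, consider
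\begin{equation}
L=L_0+\hat P,\qquad L_0=\Ht+WM,\qquad \hat P=\chi(\Ht)\,\kappa P\kappa .
\end{equation}
Up to negligible operators, $\hat P$ cannot lower the energy $\Ht$ by more than
$h^{1/10}$, and $r_\pm$ raise it by at least $W'-4\eta$. To see this, let $a$
be a coefficient of $P$, and let $\zeta(\vartheta)$ cut off to a distance
$h^{1/4}$ from $\pm i$. By (\ref{g}), fact (i) applies to $(1-\zeta^2)a$, which
therefore does not connect energies $h^{1/10}$ apart. For $a=r_\pm$ this piece
is itself negligible. On the support of $\zeta\kappa$ the symbol of $\Ht$ is
$J+O(h^{1/2})$. The claim for $\zeta a\zeta$ follows, because $a$ has no
negative frequencies and $r_\pm$ have none below $W'-3\eta$.

The states of channel $-l$ with $|\Ht-lW|\le\eta$ will be called shell $l$,
for $0\le l\le K$. Choose $s(E)$ with $s(0)=0$ and $0\le s'\le1$, constant
within $\eta$ of the energies $lW$ and of slope $1$ beyond $2\eta$ from them.
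Set
\begin{equation}
\|v\|_\lambda=\|e^{-\theta\Ht}h^{\lambda s(\Ht)}v\|,\qquad\lambda\ge0 .
\end{equation}
The weights $e^{-\theta\Ht}$ and $e^{-\theta hN}$ have the same principal
symbol at $\pm i$ on the support of $\kappa$. Conjugation by the second moves
coefficients to the circle $|z|=e^{-\theta h}$. By (\ref{sizes}), then,
$\|\kappa Q_\pm\kappa\|_0\le C\eps_0/\theta+O(h)$.

Suppose a matrix $A$ lowers the energy by at most $h^{1/10}$. The norm of
$h^{\lambda s}Ah^{-\lambda s}$ is constant for imaginary $\lambda$, and its
entries grow at most like $\exp(h^{1/10}|\ln h|\,{\rm Re}\,\lambda)$. The
Phragm\'en--Lindel\"of principle gives $\|A\|_\lambda\le(1+o(1))\|A\|_0$. The
same argument gives $\|\kappa r_\pm\kappa\|_\lambda=O(h^{\lambda(W'-C\eta)-2})$.
Hence $\|\hat P\|_\lambda$ is as small as we wish for $\theta$ large and every
large $\lambda$.

Let $Y=Y(L_0)$ equal $1$ for $|L_0|\le\eta/2$ and $0$ for $|L_0|\ge\eta$. For
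$E=O(h)$ put $G=(1-Y)(L_0-E)^{-1}$, which is bounded independently of $\theta$.
If $(L-E)v=b$, the shell part $u=Yv$ satisfies
\begin{equation}
v=(1+G\hat P)^{-1}(u+Gb),\qquad
(L_0-E)u+Y\Sigma u=Y(1+\hat PG)^{-1}b,\qquad
\Sigma=\hat P(1+G\hat P)^{-1}.
\label{red}
\end{equation}
Let $r$ be the first harmonic of $r_+$, with the cutoffs understood. We claim
that the block of $\Sigma$ from shell $k$ to shell $l$ is negligible for
$l<k$, and that
\begin{equation}
\Sigma_{ll}=O(h^2),\qquad
\Sigma_{lk}=r(-Gr)^{l-k-1}+O(h^2\gamma^{l-k})\quad(l>k).
\label{blocks}
\end{equation}
The first assertion holds because $\Sigma$ is bounded for arbitrarily large
$\lambda$.

For (\ref{blocks}), expand $\Sigma$ in words formed with the five terms of $P$.
Since $\lambda$ is arbitrary, the words with more than $l-k$ letters $r_\pm$
have a negligible sum. The remaining words converge geometrically in
$\|\cdot\|_0$, each $r_\pm$ costing $h^{-2}$. Those with fewer than $l-k$ such
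letters are within the stated error. A word with exactly $l-k$ of them, other
than the one displayed, contains either $g_+g_-$ or two adjacent letters of
opposite sign, because it must lower $m$ by exactly $l-k$. By (ii) and
(\ref{sizes}),
\begin{equation}
Q_\pm GQ_\mp=O(h^2),\qquad r_\pm GQ_\mp,\ Q_\mp Gr_\pm=O(h),\qquad
r_\pm Gr_\mp=O(1).
\label{mixed}
\end{equation}
In every case a factor $h^2$ at least is gained. Finally, $g_\pm$ depend on
$\eps$ only through $\eps e^{\mp i\phi}$, so all these words carry a factor
$\eps^{l-k}$. This proves (\ref{blocks}).

It follows that on the shells $\|Y\Sigma\|_\lambda=O(h^2)$ for large $\lambda$.
Draw a circle about $E_0$ of radius $\varrho=h^{15/8}$ in case (A), and
$\varrho=h^{13/8}$ in case (B). On it (\ref{red}) gives
$\|(L-E)^{-1}\|_\lambda=O(1/\varrho)$, also when $\hat P$ is multiplied by a
number in $[0,1]$. So $L$ has an invariant subspace with one dimension per
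resonant state, on which $\|L-E_0\|_\lambda=O(\varrho)$. By (\ref{red}) its
vectors are bounded, in $\|\cdot\|_\lambda$, by their components on $e_0$ and,
in case (B), on $e_ne^{-i\phi}$. Let $v_0$, and in case (B) $v_1$, be the basis
dual to these components, and write
\begin{equation}
Lv_j=\sum_iv_i\,\mu_{ij}.
\end{equation}
All these quantities are tempered. Since $\lambda$ is arbitrary, $\mu_{01}$ and
the shell-$0$ part of $v_1$ are negligible.

The fifth step computes these vectors. Put $\vartheta=-\pi/2+h\xi$. By Poisson
summation $r=\rho(\xi)e^{iW\xi-i\phi}$ up to negligible terms, where
$h^2\rho/\eps$ is a fixed Schwartz function. For $W<2$,
\begin{equation}
\int\rho\,d\xi=-4\pi\eps W/h^2=-2\gamma .
\end{equation}
Define $w_l=\alpha_l(\xi)\,y_{E_0+lW}$, with $\alpha_0=1$ and
$\alpha_l'=-i\rho\,\alpha_{l-1}$. On crossing $\xi=0$ the generating series
$\sum\alpha_lt^l$ is multiplied by $e^{2i\gamma t}$. The function $w_l$ is
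periodic if $\alpha_l(+\infty)e^{2i\Theta_l}=\alpha_l(-\infty)$. With
$a_l=\alpha_l(-\infty)$, this is the recursion (\ref{rec}). For $l=0$ we take
the periodic function $w_0=1$.

Because the coefficient $\cos^2\vartheta$ vanishes to second order at $\xi=0$,
\begin{equation}
(\Hc-lW-E_0)w_l+\rho e^{iW\xi}w_{l-1}=O(h^2\Gamma_l)
\end{equation}
uniformly on the circle. Our cutoffs change this system only at energies above
all shells. So the $Yw_l$ solve the shell equations in (\ref{red}), with $\Sigma$
replaced by its leading terms, up to errors $O(h^2\Gamma_l)$.

Let $|\cdot|_1$ be the sum of the moduli of the coefficients on the $e_j$. It
bounds the supremum norm. The matrix elements of $r(-Gr)^{l-k-1}$ are
$O(h\gamma^{l-k})$, since $r$ is $O(\gamma)$ and its $L^1$ norm is
$O(h\gamma)$. In case (A) the resolvent of $L_0$ on shell $l\ge1$ maps bounded
sequences to summable ones with norm $O(|\ln h|/D_l)$, and
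$D_l\asymp h|\sin\Theta_l|\ge ch^{7/4}$. On shell $0$, (\ref{red}) gives
$\mu_{00}=E_0+O(h^2)$ and $|u_0-e_0|_1=O(h)$, where $u_l$ is the part of $Yv_0$
in shell $l$. Induction on $l$ with (\ref{blocks}) now yields
\begin{equation}
|u_l-Yw_l|_1=O(h^{1/4}|\ln h|^l\,\Gamma_l).
\label{ul}
\end{equation}

In case (B) shell $0$ is treated in the same way. Likewise
$\mu_{11}=E_n-W+O(h^2)$, and the shell part of $v_1$ is $e_n+O(h)$ in
$|\cdot|_1$. For $v_0$ we use (\ref{red}) with $E=\mu_{00}$ and
$b=\mu_{10}v_1$. By (\ref{mixed}), the right side on shell $1$ is
$\mu_{10}(e_n+O(h))$. The components on $e_n$ and on the other $e_j$ give
\begin{equation}
\mu_{10}=\langle e_n,re_0\rangle+O(1)=-2\eps W\sqrt\omega/h+O(1),\qquad
|u_1|_1=O(h^{-2}|\ln h|).
\label{mu}
\end{equation}

Near $z=\pm1$, $\hat P$ is an ordinary semiclassical operator of size $O(h)$.
Iterating $v=u+Gb-G\hat Pv$ with nested cutoffs shows two things. First, near
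these points $v_j$ has only the frequencies of the shells, up to negligible
terms. These lie below some $J_1<4$. Second, $v-u-Gb$ is locally $O(h)$ times
$\|u\|+\|b\|$ in $L^2$, and hence $O(h^{1/2})$ times this quantity pointwise.
Near $z=\pm1$ we also have $Yw_l=w_l$ up to negligible terms. In case (A),
therefore,
\begin{equation}
v_0=\sum_{l\le K}w_le^{-il\phi}+O(h^{1/5}\Gamma)\qquad\hbox{at }z=\pm1,
\label{data}
\end{equation}
and the same holds after applying $hN$. In case (B), at the same points,
$v_1=e_ne^{-i\phi}+O(h^{1/2})$ and $v_0=O(h^{-5/2})$.

The sixth step returns to real $x$. We put $\Psi_j=\Phi e^fv_j$ and show that
\begin{equation}
\K\Psi_j=\sum_i\Psi_i\,\mu_{ij}+\hbox{negligible},\qquad|x|\le\pi+2\ell ,
\label{quasi}
\end{equation}
where $\ell/(h|\ln h|)$ tends to infinity sufficiently slowly.

A polynomial of degree $O(1/h)$ is reproduced by a smoothly truncated Cauchy
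kernel. If the polynomial is tempered, its values within $Ch|\ln h|$ of
$z=\pm1$ thus depend, up to negligible terms, only on its values on small arcs
about $\pm1$. Near these points, then, $f$ is bounded, and a polynomial that is
negligible on the arcs stays negligible. As $C$ is arbitrary, this extends to
distances $O(\ell)$. The bound on the frequencies of $v_j$ gives there
\begin{equation}
|\Psi_j|\le h^{-C}\exp\big[-(2-J_1/2)(|{\rm Re}\,x|-\pi)/h\big],\qquad
|{\rm Re}\,x|\ge\pi .
\label{decay}
\end{equation}
We also use the elementary inequality
\begin{equation}
z^4e^{4\cos(x/2)}\le1,\qquad -1\le z\le1 .
\label{ineq}
\end{equation}
It holds because the left side equals $1$ at $z=1$ and has logarithmic
derivative $4-16z^2/(1+z^2)^2\ge0$ with respect to $\ln z$.

The error in (\ref{quasi}) is $\Phi e^f$ applied to four terms. Three of them
come from $\Hc-\Ht$, from $P-\kappa P\kappa$ and from $X-X_1$. After
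multiplication by $(1+z^2)^2$ they are tempered polynomials, divisible by a
power of $z$ larger than $(4+\eta/2)/h$ and negligible near $\pm1$. By
(\ref{ineq}) their images are negligible on the whole interval.

The fourth term, $(1-\chi(\Ht))\kappa P\kappa v_j$, is a tempered combination
of eigenvectors $e$ of $\Ht$ with eigenvalues $E\ge2+\eta$. Each is negligible
near $z=\pm1$, where the symbol is smaller than $E$. Its image solves
\begin{equation}
(H_0-E)\Phi e=\Phi(\Hc-\Ht)e .
\label{ode}
\end{equation}
The source is negligible by the argument just given, and so are the Cauchy data
at $x=\pi$. The energy is above the barrier, so solutions do not grow, and
$\Phi e$ is negligible. This proves (\ref{quasi}).

Cut $\Psi_j$ off between $|x|=\pi+\ell$ and $\pi+2\ell$, and sum its translates
by $2\pi k$ with the signs $(\pm1)^k$. By (\ref{decay}), the resulting
functions $\Psi_j^\pm$ satisfy (\ref{quasi}) in their sectors.

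To apply the first step we need the part of $U^{-1}\Psi_j^\pm$ with $H_0>E_c$
to be negligible. For a momentum $|p|\ge6$, deform the Fourier integral into
the half-plane where $e^{-ipx/h}$ decays. Up to conjugation, the path has the
vertices $\pm(\pi+\ell)$, $\pm(\pi+\ell)+i\ell$, $\pm\pi+i\ell$ and $\pm\pi+i$.
The function is negligible on the first sides, tempered on the next two, and
$O(e^{5/h})$ on the top. So its part with $|p|\ge6$ is negligible. The rest has
norm $O(e^{5/h})$. Since $H_0$ shifts $p$ by at most $h$, applying
$H_0^{\lfloor1/h\rfloor}$ shows that its fraction above $E_c$ is at most
$(27/E_c)^{\lfloor1/h\rfloor}$, which suffices for large $E_c$.

The matrix $\mu$ is triangular up to a negligible entry, and its diagonal lies
inside the gap found in the first step. Applying the resolvent to
(\ref{quasi}), we conclude that $(1-\Pi)\Psi_j^\pm$ is negligible.

The seventh step is the Wronskian computation of the
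splitting~\cite{ll,hs}. We first need the norms ${\cal N}_j=\|\Psi_j\|$. By
(\ref{ode}), (\ref{ineq}) and Green's identity,
$\langle\varphi_k^\pm,\Phi e_i\rangle$ is tempered for $k=0,n$ and $i\ne k$.
The function $\Phi e_k$ is the unperturbed one-well state. At $x=\pm\pi$,
\begin{equation}
|\Phi y_E|^2=2/c_E(0),\qquad
h\partial_x\Phi y_E=\mp2c_E(0)\,\Phi y_E+O(h).
\label{edge}
\end{equation}
The one-dimensional formula for $\Delta_k$ in terms of these values~\cite{ll}
gives $\|\Phi e_k\|^2\simeq16h\omega/\Delta_k$. Up to a tempered function,
$\Psi_j$ lies in the range of $\Pi$, and $e^f=U(1+O(h))$. The first step and the
normalization of $v_j$ then show that $\Psi_j/{\cal N}_j$ is, up to a phase,
within $O(h^{1/4})$ of $U$ times the corresponding resonant state. With the
same relative error,
\begin{equation}
{\cal N}_0^2=16h/\Delta_0,\qquad{\cal N}_1^2=16h\,\omega(W)/\Delta_n .
\label{norms}
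\end{equation}

On the cell write $\Psi_j^\pm=\Psi_j\pm R_j$. The function $R_j$ consists of
the tails from the two neighboring cells, and is tempered. Subtracting from
$\Psi_j^\pm$ a combination of the $\Psi_i^\pm$ with exponentially small
coefficients, we can make $R_j$ orthogonal to all the $\Psi_i$. This changes
the boundary values only by exponentially small amounts. The Gram matrix is now
the same in both sectors, up to negligible terms.

By (\ref{quasi}), $\langle R_i,\K\Psi_j\rangle$ is negligible. Green's identity
then shows that the sector-dependent part of
$\langle\Psi_i^\pm,\K\Psi_j^\pm\rangle$ is, up to negligible terms,
$\pm t_{ij}$, where $t$ is the Hermitian form
\begin{equation}
t(\Psi)=-h^2\,{\rm Re}\int\frac{d\phi}{2\pi}
\Big[\overline{\Psi(\pi)}\,\Psi'(-\pi)-\overline{\Psi'(\pi)}\,\Psi(-\pi)\Big].
\end{equation}
Applying $\Pi$ changes both matrices negligibly. The factor $U$ is the same at
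$x=\pm\pi$ and drops out. By (\ref{data}) and (\ref{edge}), channel $-l$
contributes $-8h|a_l|^2\cos\Theta_l$ to $t_{00}$. Since
$E_--E_+=-2t_{00}/{\cal N}_0^2$ to the accuracy required, (\ref{norms}) gives
(\ref{main}), and (A) is proved.

In case (B) we orthonormalize in the order $0,1$. The multiple of $\Psi_0$
subtracted from $\Psi_1$ is $O({\cal N}_1/{\cal N}_0)$, which is exponentially
small. Equation (\ref{quasi}) for $j=0$ gives
$V\simeq|\mu_{10}|{\cal N}_1/{\cal N}_0$, and the diagonal gives
$\delta=\mu_{00}-\mu_{11}$ up to a negligible term. The sector-dependent entries
are $\pm t_{ij}/{\cal N}_i{\cal N}_j$, with $t_{11}\simeq-8h\omega(-1)^n$.
Together with (\ref{mu}) and (\ref{norms}), this proves (B).

We turn to (C). The vectors found above are close to the unperturbed ones
uniformly in $\phi$, by interpolation, because $M$ is bounded on them. Let
$c_\pm(t)$ be the evolution of $(1,0)$ under the matrices (\ref{two}). By
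Duhamel's formula, for $t\le e^{9/h}$ the probability of the other cell is
$|c_+-c_-|^2/4+o(1)$. The two matrices differ by $O(\Delta_n)$, and $(1,0)$ is
a common eigenvector up to $O(V)$. Hence $T\ge c/\min(V,\Delta_n)$. Outside the
windows of (B), result (A) gives $T\ge e^{(8-o(1))/h}$. By (\ref{V}), this is
the lower bound in (\ref{third}).

The bound is attained. If $\sigma(W)>8/3$, then $\Delta_n\ll V$. At $\delta=0$
both hybrid doublets are split by $\Delta_n/2$ to leading order, and the
transfer is complete at $t\simeq2\pi/\Delta_n$. If $\sigma(W)<8/3$, then
$V\ll\Delta_n$. We tune $\delta$ so that the diagonal entries are equal in one
sector. At $t=\pi/V$ the amplitude has changed sign in that sector only, and the
transfer is again complete. Both tunings are possible, since $\delta$ is
continuous in $W$. The value $\sigma=8/3$ is reached by approximation.

We must still check that every interval of $W$ contains a peak whose window
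obeys (\ref{single}). The rotational levels satisfy
$2I_r(E)/h\in\mathbb Z+O(h)$, where $I_r=\frac1{2\pi}\int_0^{2\pi}p\,dx$. Put
$W_n=E_n-E_0$. The $k$th condition can fail only if
$\beta_n=2I_r(E_0+kW_n)/h$ is within $O(h^{1/2})$ of an integer. For fixed
$j\ge1$,
\begin{equation}
\beta_{n+j}-\beta_n=2jk\,\omega(W_n)\,I_r'(kW_n)+O(h),
\end{equation}
and the function on the right has a strictly negative derivative. So $n$ and
$n+j$ both fail only for a fraction $O(h^{1/2})$ of the $n$. Using this for
$j\le j_0$, the fraction of failing $n$ is at most $1/j_0+o(1)$ for every
$j_0$. This proves (\ref{third}).

Finally, let $W\ge2-\eta$, and let $\chi$ fall between $2-4\eta$ and $2-3\eta$.
Only shell $0$ remains, so the fourth step provides $v_0$ with no condition on
the $D_k$. The eigenvectors in the error now have $E\ge2-4\eta$, and
(\ref{ode}) has tempered source and data. Its solutions can grow only where
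$1+\cos x\le5\eta$, and by at most $e^{C\eta/h}$. Cutting $\Psi_0$ off within a
distance $h$ of $\pm\pi$ gives a function supported in one cell, with error
$O(e^{C\eta/h})$.

The ratio $\|\Phi z^n\|/\|\Phi1\|$ decreases with $n$ and is $O(h^{n/2})$ at
fixed $n$. The Taylor coefficients of $v_0$ are tempered, and each fixed one is
$O(1)$, so only $v_0(0)$ matters. The equation at $z=0$ gives $v_0(0)=1+O(h)$.
The normalized function is therefore within $o(1)$ of the Gaussian packet at
$\phi=0$, and its error is $O(e^{-(4-C\eta)/h})$. Duhamel's formula completes
the proof of (C).

These results can be set beside the findings of Ref.~\cite{bfgr}. There
$\hbar=0.025$ and $\Omega=2$, so the range $1<W<2$ is $0.025<v_1<0.05$. At
$v_1=0.035$ one has $\gamma\simeq0.36$ for $v_2=10^{-4}$ and $\gamma\simeq18$ for
$v_2=0.005$. Formula (\ref{one}) predicts isolated spikes in the first case, and
a raised plateau with dips near $\cos\Theta_1=0$ in the second. This agrees in
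kind with the broadening and merging reported there. Since $h\simeq0.27$ is not
very small, and we have made no numerical test, we claim no more than that.

Two other observations of Ref.~\cite{bfgr} become theorems in our limit. By
(B), the drive moves a peak only by a fraction $O(h)$ of the spacing between
peaks, whatever the value of $v_2/v_1$. By (C), the fastest transfer occurs at
$\sigma(W)=8/3$, that is at $W\simeq1.20$, with a rate $\Delta_0^{1/3+o(1)}$.
A one-photon resonance with a state at or above the separatrix gives at most
$\Delta_0^{1/2+o(1)}$. The overlap argument of Ref.~\cite{bfgr} would favor
ever lower partner states. It holds only down to $W\simeq1.20$, below which the
tunneling of the partner itself limits the rate.

To summarize, the fluctuating splitting of the forced pendulum is determined by
one coupling $\gamma$ and by the Bohr--Sommerfeld phases of the tori reached by
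absorbing $1,\dots,K$ photons. Between the peaks, and away from the zeros of
the leading term, the instanton exponent is unchanged. The prefactor gains
$h^{-4}$ for each photon that fits below the barrier, so the plateaus form a
staircase. Each $a_l$ is exactly proportional to $\eps^l$: by (\ref{mixed}),
processes that combine absorption and emission do not contribute at leading
order, even for $v_2>v_1$. We have not resolved the tops of the multiphoton
peaks or of coinciding resonances. Nor do our estimates cover the limit
$\hbar\to0$ at fixed $\Omega$, in which the number of photons diverges.

\end{document}
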